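\documentclass[aps,11pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{Two-qubit hidden nonlocality beyond Bell-CHSH: one closed-form condition for two arbitrary or three binary settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pal and Ghosh gave a closed-form test of whether a two-qubit state violates the Bell-CHSH inequality after local filtering. They asked how many more states would be detected by inequalities such as $I_{3322}$. We prove that their condition is necessary and sufficient for hidden nonlocality in two infinite families of Bell tests. In the first, one party has two measurements with any number of outcomes and the other party is unrestricted. In the second, one party has three binary measurements and the other has any number of binary measurements. In particular, once filters are allowed, neither $I_{3322}$ nor any CGLMP inequality detects a two-qubit state that Bell-CHSH misses.
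\end{abstract}
\maketitle

\section{Introduction}

Device-independent protocols rely on the violation of a Bell inequality, so it is important to know which states can produce one \cite{review}. The answer changes if the parties may first apply local filters and keep only the successful runs \cite{Pop,Gis,BHQ}. This effect is called hidden nonlocality.

For two qubits and the Bell-CHSH inequality \cite{CHSH} the problem is solved. Building on \cite{VDD,VW}, Pal and Ghosh \cite{PG} expressed the answer through the eigenvalues of a $4\times4$ matrix. They left open how much is gained from further inequalities, naming $I_{3322}$. Without filters there is a gain, since some two-qubit states violate $I_{3322}$ but not Bell-CHSH \cite{CG}.

If one party has just two binary measurements, Bell-CHSH is the only relevant inequality \cite{Pir}, and its relation to joint measurability and steering is well understood \cite{WPF,Quan,GC}. With more outcomes or a third setting, inequivalent inequalities appear \cite{CGLMP,CG,QVB}. Pairs of arbitrary POVMs under white noise, which correspond to unfiltered Werner states, were treated in \cite{DFK}. Local models that survive all filters were found for Werner states of visibility up to about $0.36$ in \cite{HQBVB}. Song and Bae \cite{SB} recently raised this to $1/2$, and characterized hidden \textit{steering} of two qubits by arbitrarily many measurements with at most three outcomes. These filter-proof models require the state to be unsteerable. They therefore leave the question of \cite{PG} open for the steerable states that have no hidden Bell-CHSH nonlocality.

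Here we answer that question for every two-qubit state, and for two whole families of Bell tests. The result is Theorem 1 below.

\section{Hidden nonlocality with two arbitrary or three binary settings}

\textbf{Defn.}

A filtered version of a two-qubit state $\rho$ is a state proportional to $(A\otimes B)\rho(A\otimes B)^\dagger$, where $A,B$ are $2\times2$ matrices. We consider Bell tests with finitely many settings and outcomes, of two types.
\begin{itemize}
\item \textit{Type I}: one party has two POVMs, with any number of outcomes. The other has any number of arbitrary POVMs.
\item \textit{Type II}: one party has three binary POVMs. The other has any number of binary POVMs.
\end{itemize}
We say that $\rho$ shows hidden nonlocality of a given type if some filtered version of it has no local hidden variable model for some test of that type.

Let $\Phi_\rho(E)=\Tr_A[(E\otimes I)\rho]$. Two POVMs $\{E_i\}$, $\{E'_j\}$ of Alice \textit{steer} Bob \cite{WJD} unless there are operators $\varrho_{ij}\ge0$ (hidden states) with
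\begin{equation}
\sum_j\varrho_{ij}=\Phi_\rho(E_i),\qquad \sum_i\varrho_{ij}=\Phi_\rho(E'_j). \label{lhs}
\end{equation}
As in \cite{PG}, put $R_{ij}=\Tr(\rho\,\sigma_i\otimes\sigma_j)$ for $i,j=0,\dots,3$ with $\sigma_0=I$, and $C_\rho=MRMR^T$ with $M=\mathrm{diag}(1,-1,-1,-1)$.

\vspace{4mm}
\textbf{Theorem 1:} Let $\rho$ be a two-qubit state and let $\lambda_0\ge\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $C_\rho$. The condition
\begin{equation}
\lambda_1+\lambda_2>\lambda_0 \label{crit}
\end{equation}
is necessary and sufficient for each of the following:
\begin{itemize}
\item[(i)] in some filtered version of $\rho$, one party can steer the other with two POVMs;
\item[(ii)] $\rho$ shows hidden nonlocality of type I;
\item[(iii)] $\rho$ shows hidden nonlocality of type II.
\end{itemize}

\textbf{Remark:} Filters into larger spaces add nothing. By the polar decomposition they are qubit filters followed by isometries, and the isometries can be absorbed in the POVMs. Stochastic LOCC on one copy before the test adds nothing either, because its output is a mixture of filtered states.

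\vspace{4mm}
\textbf{Proof}:

We use Theorem 1 of \cite{PG}, which states that (\ref{crit}) holds iff some filtered version of $\rho$ violates the Bell-CHSH inequality. Such a violation implies (i), (ii) and (iii). So we assume that (\ref{crit}) fails and exclude all three. Part (a) is preparatory and part (b) excludes (i) and (ii). Part (c) reduces the exclusion of (iii) to two inequalities, which are proved in parts (d) and (e).

For $a\in\mathbb R^3$ we write $\sigma_a=a\cdot\vec\sigma$, and call it a spin observable if $|a|=1$. Brackets $\av{\cdot}$ denote expectations in $\rho$. Identity factors are often omitted.

\vspace{4mm}
(a) \textit{A cone of operators and its normal form.}

Following \cite{MLD}, but without requiring positivity, let $\mathcal C$ be the set of Hermitian operators $\tau$ such that
\begin{equation}
\Tr\big[(A\otimes B)\tau(A\otimes B)^\dagger(2-\mathcal B)\big]\ge0
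\end{equation}
for all $A,B$ and all Bell-CHSH operators $\mathcal B=\sigma_a\otimes\sigma_{b+b'}+\sigma_{a'}\otimes\sigma_{b-b'}$ with unit vectors $a,a',b,b'$. This is a convex cone containing the identity. It is preserved by filters, by exchange of the parties and by partial transposition.

Our assumption says that $\rho\in\mathcal C$. All filtered versions of $\rho$ then lie in $\mathcal C$ too, so it suffices to give models for the states in $\mathcal C$ without filters. For fixed measurements, the states that admit a model form a closed set. After mixing with a little white noise we may thus assume that $\rho$ has full rank.

We need the normal form of \cite{VDD} for operators that may fail to be positive. The minimization argument is standard \cite{LMO}.

\vspace{3mm}
\textbf{Lemma 1:} If $\tau\in\mathcal C$ has strictly positive expectation in every product vector, then
\begin{equation}
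\tau=(A\otimes B)\chi(A\otimes B)^\dagger,\qquad \chi=I+\sum_{i=1}^3t_i\,\sigma_i\otimes\sigma_i,
\end{equation}
with $A,B$ invertible and $t_i^2+t_j^2\le1$ for $i\ne j$.

\textit{Proof.} For $P,Q\ge0$, the quantity $\Tr[(P\otimes Q)\tau]$ is at least a positive constant times $\Tr P\,\Tr Q$. So it attains a minimum over $P,Q>0$ of determinant one. Filter $\tau$ with $\sqrt P\otimes\sqrt Q$ at the minimizer. Stationarity under $P\to\sqrt P\,e^{u\sigma_i}\sqrt P$, and likewise for $Q$, shows that the filtered operator has no terms $\sigma_i\otimes I$ or $I\otimes\sigma_i$. Local unitaries and a rescaling bring it to the form $\chi$. A suitable $\mathcal B$ has $\Tr(\chi\mathcal B)/\Tr\chi=2(t_i^2+t_j^2)^{1/2}$ \cite{Hor}, and $\chi\in\mathcal C$. \hfill$\square$

\vspace{4mm}
(b) \textit{Two arbitrary POVMs.}

We show that (\ref{lhs}) always has a solution. Apply Lemma 1 to $\rho$ and let $T=\mathrm{diag}(t_1,t_2,t_3)$. By closedness we may assume that $T$ is invertible. Bob's filter merely conjugates the $\varrho_{ij}$, and Alice's filter can be absorbed in her effects. So it suffices to solve (\ref{lhs}) with $\chi$ in place of $\rho$, for any operators $E_i,E'_j\ge0$ with $\sum_iE_i=\sum_jE'_j\neq0$.

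Suppose there is no solution. The left sides of (\ref{lhs}) range over a closed convex cone. By separation there are Hermitian operators $F_i=\phi_i+\sigma_{v_i}$ and $F'_j=\phi'_j+\sigma_{v'_j}$ with
\begin{equation}
F_i+F'_j\ge0\quad\text{for all }i,j,\qquad
\sum_i\Tr F_i\Phi_\chi(E_i)+\sum_j\Tr F'_j\Phi_\chi(E'_j)<0. \label{wit}
\end{equation}
Both properties survive the shift $F_i\to F_i-\sigma_w$, $F'_j\to F'_j+\sigma_w$. Also, $\Tr[(\phi+\sigma_v)\Phi_\chi(E)]\ge2(\phi-|Tv|)\Tr E$ for $E\ge0$. Hence
\begin{equation}
\Delta(w)=\min_i\big(\phi_i-|T(v_i-w)|\big)+\min_j\big(\phi'_j-|T(v'_j+w)|\big)
\end{equation}
is negative for every $w\in\mathbb R^3$. It tends to $-\infty$ at infinity, so it has a maximum, which we shift to $w=0$.

From now on, let $i,j$ run over the indices that attain the two minima at $w=0$. For these,
\begin{equation}
|v_i+v'_j|\le\phi_i+\phi'_j<|Tv_i|+|Tv'_j|. \label{strict}
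\end{equation}
Since $T$ is a contraction, $v_i$ and $v'_j$ are nonzero. Put $a_i=Tv_i/|Tv_i|$ and $a'_j=Tv'_j/|Tv'_j|$. The derivative of $\Delta$ at $0$ in the direction $w$ is $\min_ia_i\cdot Tw-\max_ja'_j\cdot Tw$, and it is never positive. So no plane strictly separates $\{a_i\}$ from $\{a'_j\}$, and their convex hulls have a common point $u$.

Fix $i,j$. Write $a_i=cz+sx$ and $a'_j=cz-sx$, with $z,x$ orthonormal, $c,s\ge0$ and $c^2+s^2=1$. Then $(|Tv_i|+|Tv'_j|)\,c=(v_i+v'_j)\cdot Tz$, so (\ref{strict}) gives $c<|Tz|$. Lemma 1 gives $|Tz|^2+|Tx|^2\le1$. Therefore
\begin{equation}
a_i^T(I-T^2)a'_j=c^2(1-|Tz|^2)-s^2(1-|Tx|^2)\le c^2-|Tz|^2<0.
\end{equation}
Averaging over $i$ and $j$ yields $u^T(I-T^2)u<0$, which is impossible.

Thus (\ref{lhs}) has a solution, and the same holds with the parties exchanged. This excludes (i). It also excludes (ii), with $(i,j)$ as the hidden variable.

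\vspace{4mm}
(c) \textit{Three binary measurements.}

Let Alice be the party with three settings. A binary qubit POVM is a classical post-processing of a spin measurement, so we may take her observables to be spin observables $\sigma_{a_1},\sigma_{a_2},\sigma_{a_3}$. The hidden variable will be her list of outcomes, a vertex $\ep$ of the cube $\{\pm1\}^3$. For an operator $X$ of Alice and a vertex $\ep$, define
\begin{equation}
f(X)=\max_{0\le F\le I}\av{X\otimes F},\qquad
m(\ep)=f\Big(\tfrac12\Big[\sum_i\ep_i\sigma_{a_i}-1\Big]\Big)\ge0 .
\end{equation}
Throughout, $\{i,j,k\}=\{1,2,3\}$. For an edge $e$ of the cube along which $\ep_k$ varies, let $S_e=\frac12(\ep_i\sigma_{a_i}+\ep_j\sigma_{a_j})$. For a function $p$ on the vertices, let $p(e)$ be its sum over the two ends of $e$.

The next lemma specializes the description of locality by zonotopes (see \cite{onesided}) to the cube.

\vspace{3mm}
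\textbf{Lemma 2:} Suppose that
\begin{equation}
\sum_\ep p(\ep)=1,\qquad\sum_\ep\ep_i\,p(\ep)=\av{\sigma_{a_i}}\quad(i=1,2,3), \label{marg}
\end{equation}
and that $p(\ep)\ge m(\ep)$ for all vertices and $p(e)\ge f(S_e)$ for all edges. Then there is a local model for Alice's three observables and all binary POVMs of Bob.

\textit{Proof.} For each effect $F$ of Bob we need response probabilities $q(\ep)\in[0,1]$ with
\[
\big(\av{I\otimes F},\av{\sigma_{a_1}\otimes F},\av{\sigma_{a_2}\otimes F},\av{\sigma_{a_3}\otimes F}\big)=\sum_\ep q(\ep)p(\ep)\,(1,\ep).
\]
The right side ranges over a zonotope in $\mathbb R^4$. Linear functionals on $\mathbb R^4$ correspond to affine functions $\ell(\ep)$, and the supporting inequality of the zonotope for $\ell$ reads
\begin{equation}
\av{\ell(\sigma_{a_1},\sigma_{a_2},\sigma_{a_3})\otimes F}\le\sum_\ep p(\ep)\max\{\ell(\ep),0\}. \label{supp}
\end{equation}
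If $p>0$, each facet is parallel to three independent generators. So we need (\ref{supp}) only for functions $\ell$ that vanish on three vertices. The same functions suffice if $p$ has zeros, as one sees by adding a small constant to $p$ and letting it tend to zero.

Up to scale, overall sign and symmetries of the cube, these functions are $\frac12(1+\ep_1)$, $\frac12(\ep_1+\ep_2)$ and $\frac12(\ep_1+\ep_2+\ep_3-1)$. By (\ref{marg}), the inequality for $(-\ell,F)$ is the one for $(\ell,I-F)$. For the first function, (\ref{supp}) follows from (\ref{marg}). For the other two it follows from the edge and vertex hypotheses. \hfill$\square$

\vspace{3mm}
To construct $p$, put
\[
n(X)=2f(X)-\av X=\max_{-I\le Y\le I}\av{X\otimes Y},
\]
and for an edge $e=\{\ep,\ep'\}$ put
\[
N(e)=2\max\{f(S_e),\,m(\ep)+m(\ep')\}-\av{S_e}.
\]
We will prove, for all unit vectors $a_1,a_2,a_3$, that
\begin{gather}
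N(e)+N(e')\le1\quad\text{for the two parallel edges $e,e'$ in either direction of any face}, \label{edge}\\
\sum_{i<j}n\big(\tfrac12\sigma_{a_i-a_j}\big)+2m(+,+,+)+2m(-,-,-)\le2. \label{diag}
\end{gather}
Assume these for now.

The real solutions of (\ref{marg}) have four free parameters: the three sums $d_k=\sum_{\ep_i\ne\ep_j}p(\ep)$ and the moment $\sum_\ep\ep_1\ep_2\ep_3\,p(\ep)$. For an edge in direction $k$, the number $2p(e)-\av{S_e}$ equals $d_k$ if $\ep_i\ne\ep_j$, and $1-d_k$ otherwise. We require
\begin{equation}
2p(e)-\av{S_e}\ge N(e)\quad\text{for all edges }e. \label{box}
\end{equation}
This confines $(d_1,d_2,d_3)$ to a box, which is nonempty by (\ref{edge}). The edge hypotheses of Lemma 2 hold throughout the box.

Call the sum of $p-m$ over a set of vertices its \textit{surplus}. Changing the fourth parameter raises $p$ on the vertices of one parity and lowers it equally on the others. So this parameter can be chosen to give $p\ge m$ iff every pair of vertices of opposite parity has nonnegative surplus. Such pairs are the edges and the four long diagonals. Edges have nonnegative surplus by (\ref{box}).

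The ends of any two long diagonals also form two disjoint edges. Hence, at each point of the box, at most one diagonal has negative surplus. The four subsets of the box on which a given diagonal fails are thus disjoint and relatively open. The box is connected, so they can cover it only if one of them is the whole box.

To rule this out, change the signs of the $a_i$ so that the diagonal in question is $\{(+,+,+),(-,-,-)\}$. Consider the corner of the box where all $d_k$ are smallest. There are two cases.
\begin{itemize}
\item We have $d_k=n(\frac12\sigma_{a_i-a_j})$ for all $k$. Since $p(+,+,+)+p(-,-,-)=1-\frac12\sum_kd_k$, the diagonal has nonnegative surplus by (\ref{diag}).
\item Some edge with $\ep_i\ne\ep_j$ has surplus zero. One of its ends is joined by an edge to $(+,+,+)$, and the other to $(-,-,-)$. The surplus of the diagonal equals the total surplus of these two edges, so it is nonnegative.
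\end{itemize}
Therefore a function $p$ as in Lemma 2 exists, and (iii) is excluded.

\vspace{4mm}
(d) \textit{Proof of eqn.~(\ref{edge}).}

We have $S_e=c\,\sigma_z$ and $S_{e'}=s\,\sigma_x$ for some orthonormal vectors $z,x$ and numbers $c,s\ge0$ with $c^2+s^2=1$. Write $S=S_e$. We claim that there are complementary projectors $\Pi_\pm$ of Bob with
\begin{equation}
N(e)\le\sum_{b=\pm}\av{(\alpha_b+\beta_b\sigma_z)\otimes\Pi_b}, \label{lines}
\end{equation}
where both pairs $(\alpha_b,\beta_b)$ satisfy
\begin{equation}
|\beta|\le c,\qquad\alpha\le1-\sqrt{s^2+\beta^2},\qquad
\alpha\le\tfrac12(c^2-\beta^2)\ \text{ if }c^2\le\tfrac12. \label{ab}
\end{equation}

If $N(e)=n(S)$, take $(\alpha_\pm,\beta_\pm)=(0,\pm c)$. Otherwise let $k$ be the direction of $e$ and $P_\pm=\frac12(1\pm\sigma_{a_k})$. There are projectors $F,F'$ with
\[
m(\ep)+m(\ep')=\av{(S-P_-)\otimes F}+\av{(S-P_+)\otimes F'}>f(S).
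\]
This sum is at most $\av{S\otimes F'}$ if $F=0$ or $F=F'$. It is at most $\av S$ if $F=I$, because $S-P_+\le P_-$. The same reasoning applies to $F'$, so $F$ and $F'$ are distinct and of rank one. Hence $2F-1=\gamma Z+\delta X$ and $2F'-1=\gamma Z-\delta X$, with anticommuting spin observables $Z,X$ of Bob, $0\le\gamma<1$ and $\delta=\sqrt{1-\gamma^2}$. Then
\begin{equation}
N(e)=\av{S-1}+\gamma\av{(2S-1)\otimes Z}+\delta\av{\sigma_{a_k}\otimes X}. \label{Ne}
\end{equation}

Let $\Pi_\pm=\frac12(1\pm Z)$ and $\mu=2\gamma/(1+\gamma)\in[0,1)$. For every $r>0$,
\[
\pm\delta X\le(1+\gamma)\,r\,\Pi_++(1-\gamma)\,r^{-1}\Pi_- .
\]
Part (b) gives hidden states for Alice's two observables $\sigma_z$ and $\sigma_{a_k}$. Apply the last inequality to each hidden state with $r=1-\mu u$, where $u=\pm c$ is the value that it assigns to $S$. Summing gives
\[
\delta\av{\sigma_{a_k}\otimes X}\le(1+\gamma)\av{(1-\mu S)\otimes\Pi_+}+(1-\gamma)\av{(1-\mu S)^{-1}\otimes\Pi_-}.
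\]
Inserting this in (\ref{Ne}), we get $N(e)\le\av{S\otimes\Pi_+}+\av{\psi(S)\otimes\Pi_-}$, where
\begin{equation}
\psi(u)=u-\frac{\kappa\,u(1-u)}{1-\mu u},\qquad\kappa=\frac{2\mu^2}{2-\mu}\le2\mu^2 .
\end{equation}
The first term has the pair $(0,c)$. For the second, $\psi(S)=\alpha+\beta\sigma_z$ with
\[
\alpha=\Gamma c^2(1-\mu),\qquad\beta=c(1-h),\qquad
\Gamma=\frac{\kappa}{1-\mu^2c^2},\qquad h=\Gamma(1-\mu c^2).
\]

We check the three conditions in (\ref{ab}). The first holds because $0\le h\le\kappa\le2$. For the second, the numbers $1-\psi(u)=(1-u)(1-(\mu-\kappa)u)/(1-\mu u)$ are nonnegative at $u=\pm c$, since $|\mu-\kappa|\le\mu$. Their mean is $1-\alpha$ and their product is
\[
(1-\alpha)^2-\beta^2=s^2\,\frac{1-(\mu-\kappa)^2c^2}{1-\mu^2c^2}\ge s^2 .
\]
For the third, let $c^2\le\frac12$. Then $\mu(1-\mu c^2)$ increases on $[0,1]$, so it is at most $s^2$. Using $h\le2\mu^2$,
\[
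c^2-\beta^2-2\alpha=\Gamma c^2\big[2\mu s^2-h(1-\mu c^2)\big]\ge0 .
\]
This proves the claim.

The claim also holds for $e'$, with projectors $\Pi'_\pm$, pairs $(\alpha',\beta')$, the vector $x$ in place of $z$, and $c,s$ exchanged. By symmetry assume $s^2\le\frac12$. For any pair of $e$ and any pair of $e'$, eqn.~(\ref{ab}) gives
\[
1-\alpha-\sqrt{\beta^2+\beta'^2}\ \ge\ \sqrt{\beta^2+s^2}-\sqrt{\beta^2+\beta'^2}\ \ge\ \tfrac12(s^2-\beta'^2)\ \ge\ \alpha' ,
\]
where the middle step uses $\beta^2+\beta'^2\le\beta^2+s^2\le1$. Thus $\alpha+\beta\sigma_z+\alpha'+\beta'\sigma_x\le I$.

Now apply part (b) to Bob's two measurements $\{\Pi_\pm\}$ and $\{\Pi'_\pm\}$. The sum of the bounds (\ref{lines}) for $e$ and $e'$ becomes an average of the expectations of such operators in hidden states of Alice. It is therefore at most $1$.

\vspace{4mm}
(e) \textit{Proof of eqn.~(\ref{diag}).}

\textit{Step 1: a quadratic form that bounds all correlations.} Let $\rho_B$ be Bob's reduced state. Equip his Hermitian operators with the usual symmetrically weighted inner product $\Tr(\rho_B^{1/2}Y\rho_B^{1/2}Y')$, with norm $\|\cdot\|$. In an eigenbasis of $\rho_B$ with eigenvalues $\pi_1,\pi_2$,
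\begin{equation}
\|Y\|^2=\sum_{l,l'}\sqrt{\pi_l\pi_{l'}}\,|Y_{ll'}|^2\le\av{Y^2}. \label{norm}
\end{equation}
Let $\Psi(x)=\rho_B^{-1/2}\Phi_\rho(\sigma_x)\rho_B^{-1/2}$ and $H(x)=\|\Psi(x)\|^2$. We also write $H$ for the positive semidefinite $3\times3$ matrix of this form. The inner product of $\Psi(x)$ and $Y$ is $\av{\sigma_x\otimes Y}$. Hence
\begin{equation}
\av{\sigma_x\otimes Y}^2\le H(x)\,\|Y\|^2,\qquad n(\sigma_x)\le\sqrt{H(x)}. \label{cs}
\end{equation}
The key property of $H$ is
\begin{equation}
H(x)+H(z)\le1\quad\text{for all orthonormal }x,z. \label{adm}
\end{equation}

To prove it, rotate Alice's qubit so that $x,z$ are the first and third axes. Filtering $\rho+\rho^{T_A}$ with $\sigma_2\otimes\rho_B^{-1/2}$ gives
\[
\tau=I-\sigma_1\otimes\Psi(x)-\sigma_3\otimes\Psi(z).
\]
So $\tau$ satisfies the hypotheses of Lemma 1. Its operator Schmidt rank is at most three, so one $t_i$ in its normal form $\chi$ vanishes. The other two form a point of the unit disc. Thus $\chi$ is a convex combination of operators $I+\cos\theta\,\sigma_j\otimes\sigma_j+\sin\theta\,\sigma_k\otimes\sigma_k$, each of which has the form $I-\mathcal B/2$. Since $\rho\in\mathcal C$, we obtain $0\le\Tr(\rho\tau)=1-H(x)-H(z)$.

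\vspace{3mm}
\textit{Step 2: the two vertex terms.} Put $r=a_1+a_2+a_3$ and $V=2m(+,+,+)+2m(-,-,-)$. We show that there are $y\in\mathbb R^3$ and $t\in[0,1]$ with
\begin{equation}
V\le t\,r\cdot y-t^2,\qquad|y|\le t,\qquad(x\cdot y)^2\le H(x)\ \text{ for all }x. \label{yt}
\end{equation}
If $V=0$, take $y=0$ and $t=0$. Otherwise write $V=\av{(\sigma_r-1)\otimes F}-\av{(\sigma_r+1)\otimes F'}$ with optimal projectors $F,F'$.

If $F'=0$, define $t$ and $y$ by $t^2=\av F$ and $t\,x\cdot y=\av{\sigma_x\otimes F}$. Then (\ref{yt}) follows from (\ref{norm}) and (\ref{cs}). The case $F=0$ is the same up to the sign of $y$. The pair $(F,I)$ gives no larger a value than $(0,I-F)$, and $(I,F')$ no larger than $(I-F',0)$.

There remains the case $2F-1=\gamma Z+\delta X$, $2F'-1=-\gamma Z+\delta X$, with anticommuting spin observables $Z,X$ and $\gamma^2+\delta^2=1$. Define $t>0$ and $y$ by $t^4=1-\av X^2$ and $t\,x\cdot y=\pm\av{\sigma_x\otimes Z}$, with the sign chosen so that $r\cdot y\ge0$.

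For unit $x$, the observables $\sigma_x\otimes Z$ and $I\otimes X$ anticommute. So their squared expectations sum to at most $1$, which gives $|y|\le t$. Let $b$ be Bob's Bloch vector and $\theta$ its angle with the axis of $Z$. By (\ref{norm}), concavity of the square root and $|\av X|\le|b|\sin\theta$,
\[
\|Z\|^2=\cos^2\theta+\sin^2\theta\sqrt{1-|b|^2}\le\sqrt{1-|b|^2\sin^2\theta}\le t^2 .
\]
With (\ref{cs}) this gives $(x\cdot y)^2\le H(x)$. Finally,
\[
1+V=\gamma\av{\sigma_r\otimes Z}-\delta\av X\le\sqrt{1-t^4+t^2(r\cdot y)^2}.
\]
As $V>0$, we have $r\cdot y>t$. The root is then at most $1-t^2+t\,r\cdot y$, because the difference of the squares is $2t(1-t^2)(r\cdot y-t)\ge0$. This proves (\ref{yt}).

\vspace{3mm}
\textit{Step 3: an inequality for triangles.} By (\ref{cs}) and (\ref{yt}), it remains to show that
\begin{equation}
\sum_{i<j}\tfrac12\sqrt{H(a_i-a_j)}+t\,r\cdot y-t^2\le2 . \label{tri}
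\end{equation}
We prove this for all unit vectors $a_i$, using only (\ref{adm}) and the last two conditions in (\ref{yt}). By continuity we may assume $a_i\ne\pm a_j$.

Write $a_i+a_j=2c_kz_k$ and $a_i-a_j=2s_kx_k$, with $c_k,s_k>0$ and $z_k,x_k$ orthonormal. Set
\[
\omega=\sum_kc_k^2,\qquad\eta=\sum_ks_k^2=3-\omega,\qquad K=\sum_kx_kx_k^T .
\]
Then $r=\sum_kc_kz_k$ and $|r|^2=4\omega-3$, so $\omega\ge\frac34$. Since $2s_k\sqrt{H(x_k)}\le s_k^2+H(x_k)$, eqn.~(\ref{tri}) follows from
\begin{equation}
\Tr(KH)+2t\,r\cdot y-2t^2\le1+\omega. \label{lin}
\end{equation}

Suppose $\omega\ge2$. By (\ref{adm}) and (\ref{yt}), $\Tr(KH)\le3-\sum_k(z_k\cdot y)^2$. Also $2t\,r\cdot y\le\omega t^2+\sum_k(z_k\cdot y)^2$. So the left side of (\ref{lin}) is at most $3+(\omega-2)t^2\le1+\omega$.

Suppose $\omega<2$. We first show that $G=(1+\omega)I-K$ is positive semidefinite. The triangle with vertices $a_1,a_2,a_3$ has sides $2s_k$ and circumradius at most $1$, so its angles obey $\sin\varphi_k\ge s_k$. The matrix $K$ has rank two and trace three. Hence each nonzero eigenvalue $\xi$ satisfies
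\[
\xi(3-\xi)=\sum_{i<j}|x_i\times x_j|^2=\sum_k\sin^2\varphi_k\ge\eta .
\]
It follows that $1+\omega-\xi=4-\eta-\xi\ge(2-\xi)^2\ge0$.

It is now enough to find a vector $g$ with
\begin{equation}
gg^T\le G,\qquad|g|^2\le2\omega-1,\qquad2t\,r\cdot y-2t^2\le(g\cdot y)^2. \label{g}
\end{equation}
Indeed, $Q=(K+gg^T)/(1+\omega)$ then satisfies $0\le Q\le I$ and $\Tr Q\le2$. So $\Tr(QH)$ is at most the sum of the two largest eigenvalues of $H$, which is at most $1$ by (\ref{adm}). Together with $(g\cdot y)^2\le H(g)$ this gives (\ref{lin}).

For $\omega\le1$ we have $|r|\le1$, and $g=0$ works. For $1<\omega<2$, put $\nu=2-\omega$ and let $w=\eta^{-1}\sum_ks_k^2a_k$, the symmedian point of the triangle. From $a_i\cdot a_j=1-2s_k^2$ we get $\eta\,(a_i-a_j)\cdot w=4s_k^2(s_i^2-s_j^2)$. Therefore
\[
Kw=\eta^{-1}\sum_{i<j}(s_i^2-s_j^2)(a_i-a_j)=3w-r,\qquad Gw=r-\nu w .
\]
The same scalar products give
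\[
\zeta_0:=\omega-r\cdot w=\frac{4\sum_{i<j}s_i^2s_j^2-\eta^2}{\eta},\qquad
\zeta_1:=1-|w|^2=\frac{12\,s_1^2s_2^2s_3^2}{\eta^2}.
\]
Heron's formula shows that $\zeta_0\ge0$. Schur's inequality, $4\eta\sum_{i<j}s_i^2s_j^2\le\eta^3+9s_1^2s_2^2s_3^2$, shows that $\zeta_0\le\zeta_1$.

Let $L=\omega-\nu|w|^2>0$ and $g=Gw/\sqrt L$. Since $w^TGw=L-\zeta_0\le L$, the Cauchy--Schwarz inequality for $G$ gives $gg^T\le G$. Expanding $L|g|^2=|r-\nu w|^2$ gives
\[
L\,(2\omega-1-|g|^2)=(\omega-1)^2+\nu\big[(\omega+1)\zeta_1-2\zeta_0\big]\ge0 .
\]
Lastly, $r=\sqrt L\,g+\nu w$ and $|y|\le t$ give
\[
2t\,r\cdot y\le(g\cdot y)^2+Lt^2+\nu\big(t^2|w|^2+|y|^2\big)\le(g\cdot y)^2+2t^2 .
\]
So (\ref{g}) holds. This proves (\ref{diag}) and completes the proof of Theorem 1.

\hfill$\square$

\section{Applications}

Among two-qubit states with one maximally mixed reduction, Pal and Ghosh estimated the relative volume of those without hidden Bell-CHSH nonlocality at about $0.39$. They asked how far inequalities like $I_{3322}$ would reduce the gap to the separable states \cite{PG}. By Theorem 1 the set itself does not change when we add $I_{3322}$, the three $I_{3422}$ inequalities \cite{CG}, $I_{3522}$ \cite{QVB} and the CGLMP inequalities \cite{CGLMP} for all numbers of outcomes. So its volume is unchanged, for every measure and every family of two-qubit states. Collins and Gisin observed that their examples violating $I_{3322}$ can be filtered to violate Bell-CHSH \cite{CG}. Theorem 1 shows that this holds for every two-qubit example.

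For a Werner state of visibility $v$, the spectrum of $C_\rho$ is $(1,v^2,v^2,v^2)$. Its exact threshold for hidden nonlocality of either type, and for hidden steering by two POVMs, is therefore $v=1/\sqrt2$. The filter-proof models of \cite{SB} cover all tests, but stop at $v=1/2$.

Some restriction on the test is needed in Theorem 1. With unrestricted settings, Werner states are nonlocal exactly for $v>1/K_G(3)$, where $K_G(3)$ is the Grothendieck constant of order three \cite{AGT,ZZBC}. This threshold lies strictly below $1/\sqrt2$ \cite{Ver}; see \cite{Li} for examples with filters.

The restriction on the dimension cannot simply be dropped either. There is a two-qutrit state with positive partial transpose that is nonlocal in a test of type I \cite{VB}. Filters preserve positivity of the partial transpose, so no filtered version of that state violates Bell-CHSH \cite{WW}.

\section{Conclusion}

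For two qubits, the inequality $\lambda_1+\lambda_2>\lambda_0$ decides hidden nonlocality in every Bell test where one party has two settings, and in every binary-outcome test where one party has three. It also decides hidden steering by two arbitrary POVMs. A binary-outcome test that detects a state beyond this condition must therefore give both parties at least four settings. We do not know the smallest such test. We also leave open whether Theorem 1 extends to three binary settings against arbitrary POVMs.

\end{document}
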